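\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\lcm}{\mathop{\rm lcm}\nolimits}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newenvironment{Proof}{\par\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Teichm\"uller curves, triangle groups, and four reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Bouw and M\"oller on Teichm\"uller
curves uniformized by the triangle groups $\Delta(m,n,\infty)$. We glue
Hooper's grid surface from $mn$ quadrilaterals with perpendicular diagonals,
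and read off four affine reflections from the three-term recurrence for the
sine. We also determine the projective affine group exactly.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(X,\omega)$ be a translation surface of genus $g$, and let
$\Gamma\subset\PSL_2(\RR)$ be its projective affine group. When $\Gamma$ has
finite covolume, $\HH/\Gamma$ is an algebraic curve which is isometrically
immersed in the moduli space $M_g$. It is called a {\em Teichm\"uller curve},
and we say that $\Gamma$ {\em uniformizes} it.

The examples of Veech (\cite{Ve89}) and Ward (\cite{Wa98}) have groups
commensurable to the triangle groups $\Delta(2,n,\infty)$ and
$\Delta(3,n,\infty)$. Bouw and M\"oller (\cite{BM05}, \cite{BM10}) extended
these two series to a family with two parameters. The aim of this paper is a
simple proof of their theorem, in the following form.

\medskip\noindent
{\bf Corollary \ref{main}:} {\em Let $2\leq m<n\leq\infty$.
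\begin{itemize}
\item[(a)] If $n=\infty$, or if one of $m,n$ is odd, then
$\Delta(m,n,\infty)$ uniformizes a Teichm\"uller curve.
\item[(b)] If $m$ and $n$ are finite and even, then a subgroup of index two
of $\Delta(m,n,\infty)$ uniformizes a Teichm\"uller curve.
\end{itemize}}
\medskip

The preprint \cite{BM05} claims the full triangle group in case (b) as well.
That claim is false, and it was amended in the published version. Hubert and
Schmidt (\cite{HS01}) showed that $\Delta(2,4,\infty)$ is not a projective
affine group. Hooper (\cite{Ho13} Theorem 2) excluded all even $m,n$ for which
$\gamma=\gcd(m,n)$ equals $2$, or $m/\gamma$ and $n/\gamma$ are both odd. For
the remaining even pairs the curves of Bouw and M\"oller are also uniformized
by the subgroup in (b) (\cite{Ho13}, \cite{Wr13}). Hooper asks whether some
other surface realizes the full group for these pairs. We do not answer this
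question.

We briefly recall the known proofs. Bouw and M\"oller take quotients of
abelian covers of the projective line, analyze their degenerations, and apply
a Hodge-theoretic criterion. Wright (\cite{Wr13}) replaces this criterion by
Schwarz triangle maps and Royden's theorem. The closest work to ours is the
elementary proof of Hooper (\cite{Ho13}). He applies Thurston's construction
to a grid graph. He then constructs affine maps from the resulting surface to
two surfaces glued from semiregular polygons, which were also found by
Mukamel, and uses the symmetries of these polygons. In the semiregular model
one may alternatively combine a rotation with the computation of the moduli of
the cylinders, for which see Davis (\cite{Da14}).

Our proof has one surface and one computation. We present Hooper's grid
surface as a union of quadrilaterals with a horizontal and a vertical
diagonal, by a formula which is the same for all $m$ and $n$. Every horizontal
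or vertical cylinder then consists of four triangles, and each of its boundary
circles consists of just two diagonals. A reflection of such a circle which
fixes the midpoint of one diagonal reverses both of them. Hence reflections of
the cylinders which fix such midpoints fit together automatically. It only
remains to locate the midpoints, and this is the identity
$\sin(x+\theta)+\sin(x-\theta)=2\cos\theta\sin x$. We obtain the following
result.

\medskip\noindent
{\bf Proposition \ref{refl}:} {\em Put $a=\cos(\pi/m)$ and $b=\cos(\pi/n)$.
The surface has affine involutions with derivatives
\[
\begin{pmatrix}-1&-2a\\0&1\end{pmatrix},\quad
\begin{pmatrix}-1&2b\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\-2a&-1\end{pmatrix},\quad
\begin{pmatrix}1&0\\2b&-1\end{pmatrix}.
\]}

These matrices are the reflections in the sides of a hyperbolic polygon made
of two $(m,n,\infty)$-triangles, so the surface generates a Teichm\"uller
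curve. No semiregular polygons are needed, and no comparison of different
presentations. The exact group is found in \S\ref{realize}, without using the
zeros of $\omega$ or the classification of inclusions between triangle groups.
The proof quotes only the standard facts stated at the beginning of
\S\ref{background}. Unlike the algebraic proofs, it says nothing about
Lyapunov exponents.

The surface, its weights (including the boundary nodes of weight zero), the
matrices, and the list of groups in Theorem \ref{groups} are due to Hooper.
Orientation reversing shears were used by Smillie and Ulcigrai (\cite{SU11})
for regular polygons, and by Davis (\cite{Da14}) for semiregular ones. Our
contribution is the presentation by quadrilaterals and the argument based on
it. Hooper remarks that an earlier version of his paper worked directly with
the grid surface, in a way he found more cumbersome. We have not seen that
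version, and cannot exclude some overlap with it.

\section{Teichm\"uller curves and Fuchsian groups}\label{background}

A {\em translation surface} $(X,\omega)$ is a closed connected surface
obtained from finitely many polygons in $\CC=\RR^2$ by gluing their sides in
pairs by translations. The form $\omega$ is induced by the differential of the
coordinate of $\CC$. A homeomorphism of $X$ is {\em affine} if it is affine in
the translation charts. We allow it to reverse the orientation. It preserves
area, and its derivative is a constant matrix of determinant $\pm1$. The
derivatives define a subgroup $\PGL(X,\omega)$ of $\PGL_2(\RR)$. The
{\em projective affine group} is
$\PSL(X,\omega)=\PGL(X,\omega)\cap\PSL_2(\RR)$. This group is discrete, and if
it is a lattice then it uniformizes a Teichm\"uller curve (\cite{Ve89}, see
also \cite{McM03} \S3).

We identify $\PGL_2(\RR)$ with the isometry group of $\HH$. A matrix of
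negative determinant acts by applying its M\"obius transformation to
$\bar\tau$. The boundary points $\infty$ and $0$ correspond to the horizontal
and the vertical direction in $\RR^2$.

We say that a Fuchsian group $\Gamma$ has {\em signature} $(e_1,\ldots,e_r)$
if $\HH/\Gamma$ is a sphere with cone points of orders $e_1,\dots,e_r$. An
entry $\infty$ stands for a cusp, and an entry $1$ may be omitted. The area of
$\HH/\Gamma$ is then $2\pi(r-2-\sum 1/e_j)$. By Poincar\'e's theorem, the
reflections in the sides of a hyperbolic polygon with angles
$\pi/e_1,\ldots,\pi/e_r$ generate a discrete group which has the polygon as a
fundamental domain. Its orientation preserving subgroup has signature
$(e_1,\ldots,e_r)$. We call this subgroup the {\em group of the polygon}. For
$r=3$ it is the {\em triangle group} $\Delta(e_1,e_2,e_3)$, which is unique up
to conjugation. A reference for these facts is \cite{Be83}, Chapters 9 and 10.

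The following lemma will show that our groups are no larger than expected.
Part (a) is a special case of a result of Singerman (\cite{Si72}).

\begin{Lemma}\label{maximal}
Let $\Gamma_0\subset\Gamma$ be Fuchsian groups. Then $\Gamma=\Gamma_0$ in each
of the following cases.
\begin{itemize}
\item[(a)] $\Gamma_0=\Delta(m,n,\infty)$ with $2\leq m<n<\infty$.
\item[(b)] $\Gamma_0$ has signature $(k,l,\infty,\infty)$ with
$1\leq k<l<\infty$, and its two cusps are not equivalent under $\Gamma$.
\end{itemize}
\end{Lemma}

\begin{Proof}
The index $d=[\Gamma:\Gamma_0]$ is finite, and $\HH/\Gamma_0\to\HH/\Gamma$
extends to a rational map of degree $d$ between spheres. The cusps of
$\Gamma_0$ are exactly the preimages of the cusps of $\Gamma$. If a point of
order $e$ maps to a point of order $e'$, the local degree is $e'/e$.

(a) Suppose that $d\geq2$. Then $\HH/\Gamma$ has one cusp and area less than
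$\pi$. The area formula shows that its signature is $(k,l,\infty)$ for some
$k,l\geq2$, and that
\[
d\,(1-1/k-1/l)=1-1/m-1/n.
\]
This is impossible if $m\mid k$ and $n\mid l$, or vice versa. Hence both cone
points have the same image, say the point of order $k$. The local degrees
$k/m$ and $k/n$ are distinct integers, so $d\geq k/m+k/n\geq3$. Now the left
hand side is at least $3/2-3/k$ and the right hand side is at most $1-3/k$, a
contradiction.

(b) Place the two cusps at $0$ and $\infty$ on both spheres. The map has a
single zero and a single pole, so it is $u\mapsto cu^d$. It is unramified over
$\CC^*$, hence the $d$ points of a fiber all have the same order. There is
only one point of order $l$, so $d=1$.
\end{Proof}

\section{A surface glued from $mn$ quadrilaterals}\label{surface}

Fix integers $2\leq m\leq n$ with $n\geq3$, and put $a=\cos(\pi/m)$ and
$b=\cos(\pi/n)$. Divide the rectangle $R=[0,m]\times[0,n]$ into unit squares.
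We call their corners {\em nodes} and their sides {\em edges}. A node or an
edge is {\em inner} if it is not contained in $\partial R$. A node $v=(j,k)$
is {\em even} or {\em odd} according to the parity of $j+k$. We define
\[
w(v)=\sin\frac{j\pi}{m}\,\sin\frac{k\pi}{n},\qquad
\begin{array}{c|cccc}
v \bmod 2&(0,0)&(1,0)&(1,1)&(0,1)\\ \hline
\eps(v)&i&1&-i&-1
\end{array}
\]
and $z(v)=w(v)\eps(v)\in\CC$. The weight $w$ vanishes on $\partial R$ and is
positive at the inner nodes. Write ${\bf e}_1=(1,0)$ and ${\bf e}_2=(0,1)$.
For an inner node $p$, the recurrence for the sine gives
\begin{equation}\label{rec}
w(p+{\bf e}_1)+w(p-{\bf e}_1)=2a\,w(p),\qquad
w(p+{\bf e}_2)+w(p-{\bf e}_2)=2b\,w(p).
\end{equation}

For the square $f$ with lower left corner $(j,k)$, put $s_f=(-1)^{j+k}$. Let
$K_f$ be the quadrilateral with vertices $s_fz(v)$, where $v$ runs through the
corners of $f$. It has one vertex on each of the four half axes, in cyclic
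order. Thus it is convex, its odd vertices span a horizontal diagonal, and its
even vertices span a vertical one. An edge in $\partial R$ gives a side of
length zero. So $K_f$ degenerates to a right triangle along $\partial R$, and
to a segment at the four corners of $R$. We regard a segment as a polygon with
two sides.

An inner edge $\{p,q\}$ lies in two squares $f$ and $f'$, with $s_f=1$ and
$s_{f'}=-1$. The corresponding sides $[z(p),z(q)]$ of $K_f$ and
$[-z(p),-z(q)]$ of $K_{f'}$ have positive length and opposite outward normals
$\pm(w(q)\eps(p)+w(p)\eps(q))$. We glue the second side to the first by the
translation
\begin{equation}\label{glue}
u\mapsto u+z(p)+z(q).
\end{equation}
Note that this matches the end labeled $p$ of either side with the end labeled
$q$ of the other. Every side of positive length is glued exactly once, and the
four segments merely pass a gluing on from one neighbor to the other. The
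result is a translation surface, which we denote by $X=X(m,n)$.

Let $p$ be a corner of a square $f$, and let $q,r$ be the two corners adjacent
to it. We write $T(p,f)\subset K_f$ for the possibly degenerate triangle with
apex $s_fz(p)$ whose {\em base} is the diagonal $s_f[z(q),z(r)]$. Its height
is $w(p)$, and its base has length $w(q)+w(r)$. Let $C_p$ be the space
obtained from the triangles $T(p,f)$, for all squares $f$ at $p$, by the
gluings which belong to the edges at $p$. Every edge has exactly one even end.
Therefore $X$ is obtained from the $C_p$ with $p$ even by identifying the two
copies of each horizontal diagonal. The same holds for the odd nodes and the
vertical diagonals.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick] (-2,0)--(4.2,0) (-3,2)--(3.2,2);
\draw (-3,2)--(-2,0)--(0,2)--(1.8,0)--(3.2,2)--(4.2,0);
\draw[dashed] (-1.5,2)--(-0.1,0)--(1.6,2);
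\fill (-1.5,2) circle (2pt) (-0.1,0) circle (2pt)
      (1.6,2) circle (2pt) (3,0) circle (2pt);
\end{tikzpicture}
\caption{The cylinder $C_p$ for an even inner node $p$. The left and right
sides are identified. The dots are the midpoints of the four bases.}
\label{cylfig}
\end{figure}

\begin{Lemma}\label{cyl}
\begin{itemize}
\item[(a)] If $p\in\partial R$, then $C_p$ is a segment or a point, and it
coincides with the base of each $T(p,f)$.
\item[(b)] If $p$ is inner, then $C_p$ is a cylinder of height $w(p)$ and
circumference $2(a+b)w(p)$. It is horizontal for even $p$ and vertical for odd
$p$. Each boundary circle consists of two bases.
\item[(c)] This cylinder is crossed by two segments whose ends are midpoints
of bases. Their directions are $i-a$ and $i+b$ for even $p$, and $1-ia$ and
$1+ib$ for odd $p$.
\end{itemize}
\end{Lemma}

\begin{Proof}
If $p$ is a corner of $R$, then $C_p$ is a point. Any other $p\in\partial R$
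has exactly one inner neighbor $q$. The two triangles at $p$ are then equal to
their bases $\pm[0,z(q)]$, and these are glued to each other. This proves (a).

At an inner node the four triangles have the same height and parallel bases.
Since $s_f$ alternates around $p$, they point alternately in opposite
directions, and (\ref{glue}) joins them cyclically to a cylinder
(Figure \ref{cylfig}). The bases of two opposite squares form a boundary
circle. Its length is the sum of the weights of the four neighbors of $p$. So
(b) follows from (\ref{rec}).

For (c), let $r=p+{\bf e}_1$, $r'=p-{\bf e}_1$ and $q=p+{\bf e}_2$. Up to a
common sign, the two triangles adjacent to the edge $\{p,q\}$ have the bases
$[z(q),z(r)]$ and $[-z(q),-z(r')]$. After the gluing (\ref{glue}) they form a
trapezoid, in which the midpoints of the bases differ by
\[
\Bigl(z(p)+z(q)-\frac{z(q)+z(r')}{2}\Bigr)-\frac{z(q)+z(r)}{2}
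=z(p)-\frac{z(r)+z(r')}{2}
=w(p)\bigl(\eps(p)-a\,\eps(p+{\bf e}_1)\bigr).
\]
Here we used (\ref{rec}) and $\eps(r)=\eps(r')$. Interchanging ${\bf e}_1$ and
${\bf e}_2$ gives the vector $w(p)(\eps(p)-b\,\eps(p+{\bf e}_2))$. By the
table for $\eps$, these two vectors have the stated directions, up to sign.
\end{Proof}

We define
\[
A=\begin{pmatrix}-1&-2a\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}-1&2b\\0&1\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
As real linear maps of $\CC$, the matrices $A$ and $B$ send $1$ to $-1$, and
fix $i-a$ and $i+b$, respectively. The matrices $SAS$ and $SBS$ send $i$ to
$-i$, and fix $1-ia$ and $1+ib$, respectively.

\begin{Prop}\label{refl}
The matrices $A$, $B$, $SAS$ and $SBS$ are derivatives of affine involutions
of $X$.
\end{Prop}

\begin{Proof}
We first treat $A$. Let $p$ be an even inner node. Write $C_p$ as the quotient
of a horizontal strip by a translation, with the origin on the segment of
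direction $i-a$ from Lemma \ref{cyl}.(c). Then $A$ preserves the strip and
conjugates the translation to its inverse. So it induces an involution
$\varphi_p$ of $C_p$ which fixes the segment pointwise. On each boundary
circle, $\varphi_p$ is a reflection which fixes the midpoint of one of the two
bases. Therefore it maps both bases to themselves and reverses them. For an
even node $p\in\partial R$, we let $\varphi_p$ be the reversal of the segment
$C_p$.

Each $\varphi_p$ reverses every horizontal diagonal in $C_p$. Hence the
$\varphi_p$ fit together to a continuous involution of $X$. It has derivative
$A$ on every cylinder, so it is affine. For $B$ we use the other segment from
Lemma \ref{cyl}.(c). For $SAS$ and $SBS$ we use the odd nodes and the vertical
diagonals.
\end{Proof}

\section{Realization of the triangle groups}\label{realize}

We keep the notation of \S\ref{surface}. Put $G=\PGL(X,\omega)$ and
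$\Gamma=\PSL(X,\omega)$.

\begin{Thm}\label{groups}
The surface $X(m,n)$ generates a Teichm\"uller curve, and $\Gamma$ is
commensurable to $\Delta(m,n,\infty)$. More precisely:
\begin{itemize}
\item[(a)] If $m<n$ are not both even, then $\Gamma=\Delta(m,n,\infty)$.
\item[(b)] If $m<n$ are both even and $(m,n)\neq(2,4)$, then $\Gamma$ has
index two in $\Delta(m,n,\infty)$ and signature $(m/2,n/2,\infty,\infty)$.
\item[(c)] If $m=n$ is odd, then $\Gamma=\Delta(2,n,\infty)$.
\item[(d)] If $m=n$ is even, then $\Gamma=\Delta(n/2,\infty,\infty)$.
\end{itemize}
\end{Thm}

\begin{Proof}
The matrices $A$, $B$, $S$ send $\tau\in\HH$ to $-\bar\tau-2a$,
$-\bar\tau+2b$, $1/\bar\tau$. These are the reflections in the sides of the
triangle
\[
D=\{\tau\in\HH:\ -a\leq{\rm Re}\,\tau\leq b,\ |\tau|\geq1\},
\]
whose angles are $\pi/m$, $\pi/n$ and $0$. By Proposition \ref{refl}, the
group $G$ contains $A$, $B$, $SAS$ and $SBS$.

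If $m$ is odd, then the rotation $SA$ of order $m$ is a power of
$(SA)^2=(SAS)A\in G$. Hence $S\in G$. If $n$ is odd, we argue in the same way
with $B$. In both cases $\Gamma$ contains the group $\Delta(m,n,\infty)$ of
$D$. Now (a) follows from Lemma \ref{maximal}.(a).

Suppose that $m$ and $n$ are even. Our four elements of $G$ are the
reflections in the sides of the polygon $D\cup S(D)$. It has the angles
$2\pi/m$ and $2\pi/n$, and ideal vertices at $0$ and $\infty$. (For $m=2$ two
of the sides merge.) So $\Gamma$ contains the group of this polygon, which has
index two in $\Delta(m,n,\infty)$ and signature $(m/2,n/2,\infty,\infty)$.
This completes the proof of the first assertion.

We claim that for even $m,n$ with $(m,n)\neq(2,4)$ the cusps $0$ and $\infty$
are not equivalent under $\Gamma$. An affine map which takes the horizontal
direction to the vertical one preserves area and scales all horizontal lengths
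by the same factor. If such a map exists, the horizontal $C_p$ of largest
circumference therefore have the same total area as the vertical $C_p$ of
largest circumference. By Lemma \ref{cyl}.(b), the circumference of $C_p$ is
proportional to $w(p)$, and its area to $w(p)^2$. The center $o$ of $R$ is a
node, and
\[
w(o+(j,k))=\cos(j\pi/m)\cos(k\pi/n).
\]
On the nodes of the same parity as $o$, the maximum of $w$ is $1$, and it is
attained once. On the other nodes the maximum is $b$. It is attained twice if
$m<n$, and four times if $m=n$. In the first case $n\geq6$, so $2b^2>1$. In
the second case $n\geq4$, so $4b^2>1$. This proves the claim, and (b) follows
from Lemma \ref{maximal}.(b).

Finally, let $m=n$. The transposition $t(j,k)=(k,j)$ preserves the signs
$s_f$, and $z(tv)=-\overline{z(v)}$. So the map $u\mapsto-\bar u$ sends each
$K_f$ to $K_{tf}$ and respects the gluings. Hence $G$ contains the reflection
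$\tau\mapsto-\bar\tau$, whose axis bisects both $D$ and $D\cup S(D)$. If $n$
is odd, then $\Gamma$ contains the group $\Delta(2,n,\infty)$ of one half of
$D$, and Lemma \ref{maximal}.(a) gives (c). If $n$ is even, then $\Gamma$
contains the group $\Delta(n/2,\infty,\infty)$ of one half of $D\cup S(D)$,
whose cusps are $0$ and $\infty$. The claim and Lemma \ref{maximal}.(b), with
$k=1$, give (d).
\end{Proof}

\begin{Cor}\label{main}
Let $2\leq m<n\leq\infty$.
\begin{itemize}
\item[(a)] If $n=\infty$, or if one of $m,n$ is odd, then
$\Delta(m,n,\infty)$ uniformizes a Teichm\"uller curve.
\item[(b)] If $m$ and $n$ are finite and even, then a subgroup of index two
of $\Delta(m,n,\infty)$ uniformizes a Teichm\"uller curve.
\end{itemize}
\end{Cor}

\begin{Proof}
For $n=\infty$ take $X(2m,2m)$. For $(m,n)=(2,4)$ the subgroup is
$\Delta(2,\infty,\infty)$, and we take $X(4,4)$. In all other cases take
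$X(m,n)$.
\end{Proof}

\subsection{Comparison with the earlier constructions}

Nothing in this subsection is used above. Cut every $K_f$ along both
diagonals. For an edge $\{p,q\}$ between inner nodes, the two right triangles
adjacent to it form a rectangle with sides $w(p)$ and $w(q)$. The cylinder
$C_p$ passes through the rectangles of the edges at $p=(j,k)$ in their cyclic
order, clockwise for even $j$ and counterclockwise for odd $j$. This is
Hooper's definition of the surface $X_{m,n}$ (\cite{Ho13}). The sides of our
quadrilaterals are thus diagonals of his rectangles. For the relation between
the rectangles and the semiregular polygons, see \cite{Ho13} and \cite{DPU15}.

Wright (\cite{Wr13}) showed that Hooper's Teichm\"uller curves are those of
Bouw and M\"oller. Here, if $m$ and $n$ are both even, one first divides $X$
by an involution which preserves $\omega$. This does not change the affine
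group, unless the quotient is a torus (\cite{Ho13}). The known formula for the
genus can also be read off from the quadrilaterals.

\begin{Prop}
The genus of $X(m,n)$ is $(mn-m-n-\gamma)/2+1$, where $\gamma=\gcd(m,n)$.
\end{Prop}

\begin{Proof}
Let $V\subset X$ be the image of the vertices of the $K_f$. Its complement is
homotopy equivalent to the graph which has a vertex for each square and an
edge for each inner edge. Hence
\[
2-2g-|V|=mn-m(n-1)-n(m-1)=m+n-mn.
\]
It remains to show that $|V|=\gamma$. Follow a small loop around a point of
$V$, and join the midpoints of the successive edges of the grid which it
meets, counting also the sides of length zero. By (\ref{glue}), if the loop
reaches an inner edge $\{p,q\}$ by turning around $p$, then it continues in
the next square by turning around $q$. If $\{p,q\}\subset\partial R$, it
continues around $q$ in the same square. So we obtain a line of slope $\pm1$
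which is reflected at $\partial R$. This identifies $V$ with the set of
billiard paths of slope $\pm1$ in $R$ through midpoints of edges.

Together these paths consist of $4mn$ segments of horizontal extent $1/2$.
Each path avoids the corners of $R$, so it does not retrace itself. It closes
up after a horizontal distance of $2\lcm(m,n)$, and hence consists of
$4\lcm(m,n)$ segments. We conclude that $|V|=mn/\lcm(m,n)=\gamma$.
\end{Proof}

In particular, $X(m,n)$ has genus at least two, except for the tori $X(2,3)$,
$X(2,4)$ and $X(3,3)$, which generate the modular curve.

\begin{thebibliography}{McM03}

\bibitem[Be83]{Be83} A.~F.~Beardon, {\em The geometry of discrete groups},
Graduate Texts in Math. 91, Springer, 1983.

\bibitem[BM05]{BM05} I.~I.~Bouw, M.~M\"oller, {\em Teichm\"uller curves,
triangle groups, and Lyapunov exponents}, preprint version,
arXiv:math/0511738.

\bibitem[BM10]{BM10} I.~I.~Bouw, M.~M\"oller, {\em Teichm\"uller curves,
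triangle groups, and Lyapunov exponents}, Ann. of Math. (2) 172 (2010),
139--185.

\bibitem[Da14]{Da14} D.~Davis, {\em Cutting sequences on translation
surfaces}, New York J. Math. 20 (2014), 399--429.

\bibitem[DPU15]{DPU15} D.~Davis, I.~Pasquinelli, C.~Ulcigrai, {\em Cutting
sequences on Bouw--M\"oller surfaces: an $\mathcal S$-adic characterization},
arXiv:1509.03905.

\bibitem[Ho13]{Ho13} W.~P.~Hooper, {\em Grid graphs and lattice surfaces},
Int. Math. Res. Not. (2013), 2657--2698; arXiv:0811.0799.

\bibitem[HS01]{HS01} P.~Hubert, T.~A.~Schmidt, {\em Invariants of translation
surfaces}, Ann. Inst. Fourier 51 (2001), 461--495.

\bibitem[McM03]{McM03} C.~T.~McMullen, {\em Billiards and Teichm\"uller curves
on Hilbert modular surfaces}, J. Amer. Math. Soc. 16 (2003), 857--885.

\bibitem[Si72]{Si72} D.~Singerman, {\em Finitely maximal Fuchsian groups},
J. London Math. Soc. (2) 6 (1972), 29--38.

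\bibitem[SU11]{SU11} J.~Smillie, C.~Ulcigrai, {\em Beyond Sturmian sequences:
coding linear trajectories in the regular octagon}, Proc. London Math. Soc.
(3) 102 (2011), 291--340.

\bibitem[Ve89]{Ve89} W.~A.~Veech, {\em Teichm\"uller curves in moduli space,
Eisenstein series and an application to triangular billiards}, Invent. Math.
97 (1989), 553--583.

\bibitem[Wa98]{Wa98} C.~C.~Ward, {\em Calculation of Fuchsian groups
associated to billiards in a rational triangle}, Ergodic Theory Dynam. Systems
18 (1998), 1019--1042.

\bibitem[Wr13]{Wr13} A.~Wright, {\em Schwarz triangle mappings and
Teichm\"uller curves: the Veech--Ward--Bouw--M\"oller curves}, Geom. Funct.
Anal. 23 (2013), 776--809; arXiv:1203.2685.

\end{thebibliography}

\end{document}
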